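\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\cnt}[1]{\texttt{\{}#1\texttt{\}}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\slide}{\mathsf{slide}}
\newcommand{\spl}{\mathsf{split}}

\title{Matching of Regular Patterns with Nested Counting: The Time Exponent of Every Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine how the cost of matching regular expressions with \emph{counting} grows with the nesting depth $d$ of the counters. For every fixed $d$, we give a randomized algorithm that matches a text of length $n$ in time $\tO(n^{3-2^{2-d}})$, polynomial in the expression and independent of the repetition bounds, without fast matrix multiplication. For every $d\geq 2$, we also construct one expression, in which only the bounds vary, for which any smaller exponent would beat exhaustive search for cliques. Under the combinatorial $k$-Clique Hypothesis, the optimal combinatorial exponents of depths $2,3,4,\ldots$ are thus $2,\,2.5,\,2.75,\ldots$ Under the general $k$-Clique Hypothesis, no algorithm of any kind matches in near-linear time at depth two.
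\end{abstract}

\section{Introduction}

Bounded repetition, or \emph{counting}, lets a short regular expression (regex) such as \texttt{((a|bc)\{40\}|d)\{900\}} stand for a very large automaton. Matchers that unfold the counters may pay for this automaton at every letter, which makes counting a source of denial-of-service vulnerabilities~\cite{usenix}. Hol\'ik, S\'i\v{c}, Turo\v{n}ov\'a, and Vojnar~\cite{HSTV} call matching \emph{fast} if its time is linear in the text and independent of the counter bounds. They achieve this for flat synchronizing counting, trace the general problem back two decades, and leave nested counting for future work. We show that {\bf nested counting has no fast matching} unless clique detection can be sped up drastically, and we find {\bf the running time that is achievable at each depth}.

\paragraph{Matching algorithms and complexity.}
Two methods apply to all regexes. The first simulates the unfolded automaton. At depth $d$ and with bounds up to $K$, this automaton has on the order of $K^d$ states, and $K$ may be as large as the text length $n$. The second is dynamic programming, which computes for each sub-expression the pairs of text positions that it connects (cf.~\cite{KT03}). Its basic step is a matrix product, so it takes time $\tO(n^3)$, or $n^{\omega+o(1)}$ where $\omega$ is the exponent of matrix multiplication.\footnote{The algorithm of \cite{KT03} is described in \cite{HSTV} as quadratic in the text. The relations have quadratic size, but a combinatorial algorithm with quadratic running time for all regexes would contradict the conditional lower bounds of \cite{NNT}, as well as ours.} We know of no published bound-independent algorithm that improves on this for any depth $d\geq2$.

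\paragraph{Our contribution.}
For every fixed depth $d\geq 2$, we
{\bf
\begin{enumerate}
\item give an algorithm that matches all regexes of depth $d$ in time $\tO(n^{3-2^{2-d}})$ without fast matrix multiplication (Theorem~\ref{thm:upper}), and
\item reduce clique detection to matching one regex of depth $d$, with exactly the same exponent (Theorem~\ref{thm:lower}).
\end{enumerate}}

The dependence on the size of the regex is cubic, and the counter bounds do not enter the running time. In the hard regex, only the bounds depend on the graph, so the lower bound allows an arbitrary dependence on the rest of the regex. Under the combinatorial $k$-Clique Hypothesis, the two results determine the optimal combinatorial exponent of every depth. In particular, each level of nesting makes the problem polynomially harder, and no fixed level makes it cubic.

The results also constrain unrestricted algorithms. A near-linear matcher for depth two would detect $4$-cliques in almost linear time in the size of the adjacency matrix. At depth two, the exponent $2$ is optimal for all algorithms under the $k$-Cycle Hypothesis (Theorem~\ref{thm:cycle}). At greater depths, fast matrix multiplication speeds up our algorithm. Its exponent then stays below $\omega$ if $\omega>2$, and both it and our lower bound tend to $\omega$ as $d$ grows. For monotone circuits, the lower bound holds unconditionally (Corollary~\ref{cor:monotone}).

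The algorithm and the reduction meet because they rest on the same trade-off. The algorithm does not track a counter over its whole range. It tracks a window of $\lambda$ values, and it crosses the remaining iterations using a table indexed by about $n/\lambda$ sampled positions. The reduction treats the current position as a memory with about $n$ states. A counter can put aside one of $\lambda$ values, provided that the memory shrinks to $n/\lambda$ states at that moment. On both sides, one more level of nesting halves the distance of the exponent from~$3$.

\paragraph{Related work.}
Counting-set automata~\cite{oopsla,HSTV} give fast matching for subclasses of flat counting. Bit-vector automata~\cite{BVA} and sparse counting-sets~\cite{BMS} handle more regexes, with a worst-case cost that depends on the bounds. The closest lower bound is due to Nogami, Nakamura, and Terauchi~\cite{NNT}. They prove clique-based bounds of $n^{\omega-o(1)}$, and $n^{3-o(1)}$ for combinatorial algorithms, for regexes with the squaring operator $S\cnt{2}$. The depth of their regexes must grow with the text, since squaring of bounded depth can be unfolded at a constant factor. Their result therefore leaves every fixed depth open.

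We use several known ideas. Random hitting sets for long paths come from Ullman and Yannakakis~\cite{UY}. Doubling a window of coefficients is a Boolean analogue of high-order lifting~\cite{Storjohann}, and a similar balance of sparse and dense products occurs in sparse matrix inversion~\cite{EGGSV}. Our induction starts from flat counting, which we treat by standard divide-and-conquer convolution in the style of~\cite{FS}. Cliques were used for lower bounds on parsing in~\cite{ABV}. Potechin and Shallit~\cite{PS} use the length of a path to check that a cycle closes, and progression-free sets enforce consistency of guesses in~\cite{ALW}.

\section{Preliminaries}

Regexes are built from $\epsilon$ and letters by concatenation, union, star, and \emph{counting} $S\cnt{l,h}$, where $0\leq l\leq h\leq\infty$, $l<\infty$, and $h\geq1$. The language of $S\cnt{l,h}$ is $\bigcup_{l\leq k\leq h}L(S)^k$, and $S\cnt{h}$ abbreviates $S\cnt{h,h}$. A regex is \emph{counted} if its outermost operator is counting. Its \emph{depth} is the largest number of counting operators on a branch of its syntax tree; stars do not contribute. It is \emph{flat} if its depth is at most one. Its \emph{size} $m$ is the number of nodes of the syntax tree. A \emph{scheme} is a regex whose counter bounds are left as parameters.

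We work on a word RAM with words of logarithmic length, and bounds above the text length are cut off when the input is read. The depth is a constant. The notation $\tO$ hides factors polylogarithmic in the size of the original input, with a degree that may depend on the depth.

A text $w=w_1\cdots w_n$, $n\geq1$, has \emph{positions} $0,\ldots,n$, and $w[i,j]=w_{i+1}\cdots w_j$. Matrices and polynomials are over the Boolean semiring. For a regex $E$, let $N_E$ be the matrix indexed by positions with
\[
N_E[i,j]=1 \iff i<j \text{ and } w[i,j]\in L(E).
\]
For a matrix $N$, we write $N^{[a,b]}=N^a\vee\cdots\vee N^b$. For a counted regex $C=S\cnt{l,h}$, we replace $l$ by $1$ if $l=0$ or $\epsilon\in L(S)$, and we replace $h$ by $\min(h,n)$. Then $N_C=N_S^{[l,h]}$. As this is zero if $l>h$, we may assume $1\leq l\leq h\leq n$.

We fix $\mu\in(2,3]$ such that $s\times s$ integer matrices with entries of logarithmic length can be multiplied in time $\tO(s^\mu)$. The schoolbook method gives $\mu=3$, and any $\mu>\omega$ is admissible. Polynomials of degree $\lambda$ over any ring can be multiplied with $\tO(\lambda)$ ring operations~\cite{CK}. Applied to matrices modulo $s(\lambda+1)+1$, this multiplies two $s\times s$ matrices of Boolean polynomials of degree at most $\lambda$ in time $\tO(\lambda s^\mu)$.

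The \emph{$k$-Clique Hypothesis} says that for no $k\geq3$ and $\varepsilon>0$ can a $k$-clique in a graph with $\nu$ vertices be detected in randomized time $O(\nu^{\omega k/3-\varepsilon})$. Its \emph{combinatorial} version excludes time $O(\nu^{k-\varepsilon})$ for combinatorial algorithms (see~\cite{ABV}). As usual, this informal term excludes fast matrix multiplication. It allows fast polynomial multiplication, as in the tight bounds for Word Break in~\cite{BGL}. The \emph{$k$-Cycle Hypothesis}~\cite{AHRVW} says that for every $\varepsilon>0$ there is a $k$ such that directed $k$-cycles in graphs with $M$ edges cannot be detected in time $O(M^{2-\varepsilon})$. Since several other fine-grained hypotheses were refuted recently~\cite{AV26,Fischer26}, we state our hardness theorems as unconditional reductions.

\section{Propagating Sets of Positions}
\label{sec:propagation}

Our algorithm solves a more general problem than matching. \emph{Propagation} through $E$ takes a text and a Boolean $b\times(n+1)$ matrix $X$, and returns $XN_E$. Each row of $X$ is a set of start positions, and the corresponding row of $XN_E$ is the set of positions where a nonempty match from one of them ends. Define
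\[
\gamma=\frac{\mu-2}{\mu-1},\qquad u_d=1-\gamma^{d-1},\qquad e_d=1+(\mu-1)u_d .
\]
Then $u_1=0$, $e_1=1$, and $e_2=2$. For $\mu=3$, we have $e_d=3-2^{2-d}$. Since $(\mu-1)(1-\gamma)=1$, these numbers satisfy
\begin{equation}
\label{eq:exponents}
e_d=e_{d-1}+1-u_{d-1}\quad(d\geq2),\qquad\qquad e_d-u_d\geq1 .
\end{equation}
We will show by induction on $d$ that propagation through regexes of depth at most $d$ takes time
\[
T_d=\tO\bigl(m^3(n^{e_d}+b\,n^{e_d-u_d})\bigr).
\]
In words, $n^{u_d}$ rows can be propagated for the price of one. This stronger statement is what allows the induction to use fast matrix multiplication.

The first lemma reduces the problem to counted regexes. It handles stars around counters, where the end of one match may start another. The second lemma is the base case. They are proved in Appendices~\ref{app:skeleton} and~\ref{app:flat}.

\begin{lemma}
\label{lem:skeleton}
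If propagation takes time $T_d$ for counted regexes of depth at most $d$, then it takes time $T_d$ for all regexes of depth at most $d$.
\end{lemma}

\begin{lemma}
\label{lem:flat}
Propagation through counted regexes of depth one takes time $T_1$.
\end{lemma}

\section{Hub Construction}
\label{sec:hubs}

In this section, we carry out the induction step. Let $d\geq2$, and assume that propagation takes time $T_{d-1}$ for regexes of depth at most $d-1$. Let $S\cnt{l,h}$ have depth at most $d$, and put $N=N_S$. We must compute $XN^{[l,h]}$. After splitting $X$ into groups of rows, it suffices to do so in time $\tO(m^3n^{e_d})$ for $b\leq\lceil n^{u_d}\rceil$. Let
\[
\lambda=\lceil n^{1-u_d}\rceil,\qquad U=N^\lambda .
\]
The matrices $N$ and $U$ are never constructed. We use two kinds of operations.
\begin{itemize}
\item A \emph{round} multiplies a matrix with $\tO(n^{u_d})$ rows by $N$. As $u_d\geq u_{d-1}$, it takes time $\tO(m^3n^{u_d+e_{d-1}-u_{d-1}})$. By (\ref{eq:exponents}), $O(\lambda)$ rounds take time $\tO(m^3n^{e_d})$.
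\item A \emph{table product} multiplies two matrices with $\tO(n^{u_d})$ rows and columns whose entries are polynomials of degree $O(\lambda)$. It takes time $\tO(\lambda n^{\mu u_d})=\tO(n^{e_d})$.
\end{itemize}
We can thus afford $O(\lambda)$ rounds and $O(\log n)$ table products.

\paragraph{Hubs.}
Draw $\lceil\kappa(n+1)/\lambda\rceil$ positions independently and uniformly, where $\kappa$ is a sufficiently large multiple of the logarithm of the original input size. They form the set $H$ of \emph{hubs}, of size $\tO(n^{u_d})$. Let $\Pi$ be the diagonal matrix with ones exactly at $H$. We call $H$ \emph{good} if
\begin{equation}
\label{eq:hub}
U=\bigvee_{a=0}^{\lambda}N^a\,\Pi\,N^{\lambda-a}.
\end{equation}
The right-hand side is always at most $U$. For each nonzero entry of $U$, fix one path with $\lambda$ edges that witnesses it in the graph with adjacency matrix $N$. Since $N$ is strictly upper triangular, the path visits $\lambda+1$ distinct positions, and $H$ misses it with probability at most $\exp(-\kappa)$. Hence $H$ is good with probability at least $1-(n+1)^2\exp(-\kappa)$.

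\paragraph{Tables.}
Let $Y$ be a union of powers of $U$. Its \emph{table} is the polynomial matrix
\[
\tau(Y)=\bigvee_{t=0}^{2\lambda}(N^tY)[H,H]\;z^t ,
\]
where $[H,H]$ restricts the rows and columns to $H$. The table of the identity $I$ is computed in $2\lambda$ rounds, starting from the rows of $I$ indexed by $H$. Clearly, $\tau(Y\vee Y')=\tau(Y)\vee\tau(Y')$.

\begin{lemma}
\label{lem:tables}
Let $H$ be good, and let $Y,Y'$ be unions of powers of $U$.
\begin{enumerate}
\item[(a)] One table product computes $\tau(UYY')$ from $\tau(Y)$ and $\tau(Y')$.
\item[(b)] One table product and $2\lambda$ rounds compute $XU^2Y$ from $X$ and $\tau(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $Y$ and $Y'$ commute with $N$.

(a) Let $0\leq t\leq2\lambda$. The coefficient of $z^{\lambda+t}$ in $\tau(Y)\tau(Y')$ is the union of the matrices $(N^iY\Pi N^jY')[H,H]$ over $0\leq i,j\leq2\lambda$ with $i+j=\lambda+t$. As $\Pi\leq I$, it is at most $(N^tUYY')[H,H]$. Conversely, write $t=t_1+t_2$ with $0\leq t_1,t_2\leq\lambda$. By (\ref{eq:hub}),
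\[
N^tUYY'=N^{t_1}Y\,U\,N^{t_2}Y'=\bigvee_{a=0}^{\lambda}N^{t_1+a}Y\,\Pi\,N^{\lambda-a+t_2}Y',
\]
and all these terms occur in the union. The coefficient is thus exactly the $t$-th coefficient of $\tau(UYY')$.

(b) Applying (\ref{eq:hub}) to both copies of $U$ in $XUYU$ gives
\[
XU^2Y=\bigvee_{c=0}^{\lambda}Z_cN^c,\qquad Z_c=\bigvee_{a=0}^{\lambda}XN^a\,\Pi\,N^{2\lambda-a-c}\,Y\,\Pi .
\]
In $\lambda$ rounds, compute $\xi=\bigvee_{a=0}^{\lambda}XN^az^a$ and restrict it to the columns in $H$. The columns of $Z_c$ in $H$ form the coefficient of $z^{2\lambda-c}$ in $\xi\,\tau(Y)$, and its other columns are zero. Horner's rule evaluates $\bigvee_cZ_cN^c$ in $\lambda$ further rounds.
\qed
\end{proof}

\paragraph{Crossing the counter.}
Since $N^{[l,h]}=N^lN^{[0,h-l]}$, it suffices to multiply by $N^p$ and by $N^{[0,p]}$ for $p\leq n$. If $p<3\lambda$, then $p$ rounds do it. Otherwise, write $p=(q+2)\lambda+p'$ with $q\geq0$ and $\lambda\leq p'<2\lambda$. Then
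\[
N^p=U^2\,U^q\,N^{p'},\qquad N^{[0,p]}=N^{[0,2\lambda]}\vee U^2\,U^{[0,q]}\,N^{[0,p']} .
\]
By Lemma~\ref{lem:tables}(b), $O(\lambda)$ rounds and one table product suffice once we have $\tau(U^q)$ or $\tau(U^{[0,q]})$. We obtain these from $\tau(I)$ by Lemma~\ref{lem:tables}(a) and the identities
\begin{align*}
U^{2i+1}&=U\,U^i\,U^i, & U^{[0,2i+1]}&=I\vee U\,U^{[0,i]}\,U^{[0,i]},\\
U^{i+1}&=U\,U^i\,I, & U^{[0,i+1]}&=I\vee U\,U^{[0,i]}\,I .
\end{align*}
The steps $i\mapsto2i+1$ and $i\mapsto i+1$ reach $q$ from $0$ with $O(\log n)$ table products. This completes the induction step for counted regexes.

\begin{theorem}
\label{thm:upper}
For every fixed $d\geq1$, a regex of size $m$ and depth at most $d$ can be matched against a text of length $n$ in time $\tO(m^3n^{e_d})$, where
\[
e_d=\mu-(\mu-1)\Bigl(\frac{\mu-2}{\mu-1}\Bigr)^{d-1}.
\]
With schoolbook matrix multiplication, the time is $\tO(m^3n^{3-2^{2-d}})$. The algorithm never accepts a text that does not match, and it accepts a matching text with probability at least $1-1/n$.
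\end{theorem}
\begin{proof}
Lemmas~\ref{lem:skeleton} and~\ref{lem:flat} and the construction above give propagation in time $T_d$. To match, we propagate the row that represents $\{0\}$ and inspect position $n$. The result is exact if all sets of hubs are good. Polynomially many of them are drawn, so a union bound gives the claimed probability for a suitable $\kappa$. For arbitrary hubs, $\Pi\leq I$ implies by induction that every computed matrix is entrywise at most the intended one. Hence there are no false matches.
\qed
\end{proof}

Propagating the all-ones row finds the end positions of all nonempty matches within the same time. With the recently announced bound $\omega\leq9/4$~\cite{omega}, the exponents for depths three and four are $2.2+\varepsilon$ and $2.24+\varepsilon$ for any $\varepsilon>0$.

\section{Programs with Counting Loops}
\label{sec:programs}

To prepare the lower bounds, we introduce simple programs that regexes can simulate. Let $W\geq2$ be a power of two. The state of a program is one of the \emph{tracks} $0,\ldots,W-1$. A relation on tracks is \emph{sparse} if it has at most $W$ pairs. In particular, partial functions and their inverses are sparse. For $D$ dividing $W$, a \emph{$D$-tick} moves from a track $u$ to any track $v\geq u$ with $\lfloor v/D\rfloor=\lfloor u/D\rfloor$, at \emph{cost} $v-u$.

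\begin{definition}[Programs]
Programs denote relations on tracks and have three forms.
\begin{enumerate}
\item A \emph{route} is a nonempty sequence of sparse relations. It denotes their composition and has depth one.
\item A \emph{sequence} $P;P'$ denotes $P$ followed by $P'$. Its depth is the larger of their depths.
\item A \emph{loop} $\langle P_0,D_1,P_1,\ldots,D_s,P_s\rangle_c$, with $s\geq1$ and $0\leq c\leq sW$, executes $P_0$, a $D_1$-tick, $P_1$, and so on up to $P_s$. The costs of these $s$ ticks must sum to exactly $c$; ticks inside the $P_i$ are not included. Its depth is one more than the largest depth of the $P_i$.
\end{enumerate}
The \emph{shape} of a program is what remains after erasing all numbers and the contents of all routes.
\end{definition}

\paragraph{Blocks.}
The text $w_P$ that encodes a program $P$ consists of \emph{blocks} of $W$ letters. Being on track $u$ in block $t$ means being at position $\langle t,u\rangle=tW+u$. Every occurrence of a route or a tick has its own private copy of the letters introduced below. Let $\Sigma$ be the union of all letters, and let $J=\Sigma\cnt{W-1}$. Reading one letter and then $J$ leads from $\langle t,u\rangle$ to $\langle t+1,u\rangle$.

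A \emph{slide} is one block over the letters $a_{00},a_{01},a_{10},a_{11}$. The first index of the letter at track $u$ permits a step to $u+1$, and it is $0$ at the last track. The second index permits an exit. We put
\[
\step=(a_{10}\,|\,a_{11}),\qquad \exit=(a_{01}\,|\,a_{11})\,J,\qquad \slide=\step^*\,\exit .
\]

A \emph{split} is two blocks over the letters $b_0,b_1$. The first contains each letter $W/2$ times, in any order, and the second is $b_0^{W/2}b_1^{W/2}$. We put
\[
\spl=(b_0b_1^*)\cnt{W/2}\,b_0\,J\ \ |\ \ (b_1b_0^*)\cnt{W/2}\,b_1\,J .
\]
Started at the $i$-th occurrence of $b_\beta$ in the first block, the counter passes $W/2$ occurrences of $b_\beta$. The next letter read is thus the $i$-th occurrence of $b_\beta$ in the second block. A split therefore sorts the tracks stably by their letters.

\paragraph{Encoding of programs.}
Every sparse relation is a composition of $O(\log W)$ slides and splits (Appendix~\ref{app:programs}). The text of a route consists of a block $\mathsf{in}^W$, the slides and splits of its relations, and a block $\mathsf{out}^W$. Its regex is
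\[
\mathsf{in}\,J\,(\slide\,|\,\spl)^*\,\mathsf{out}\,J .
\]
For a sequence, we concatenate the texts and the regexes. A $D$-tick is a slide block that permits all exits, and permits a step at $u$ unless $D$ divides $u+1$. The text of a loop lists the texts of its programs and ticks in order. Writing $E_P$ for the regex of $P$, the regex of the loop is
\[
E_{P_0}\,\bigl(\step_1|\exit_1|\cdots|\step_s|\exit_s|E_{P_1}|\cdots|E_{P_{s-1}}\bigr)\cnt{c+2s-1}\,E_{P_s},
\]
where $\step_i$ and $\exit_i$ use the letters of the $i$-th tick. The following lemma is proved in Appendix~\ref{app:programs}.

\begin{lemma}
\label{lem:programs}
For programs $P$ of a fixed shape, the regexes $E_P$ are instances of one scheme, whose depth is at most that of $P$. If $P$ contains $t$ sparse relations, then $w_P$ has length $O(tW\log W)$ and can be constructed in time $\tO(tW)$. Moreover, $w_P\in L(E_P)$ if and only if $P$ relates track $0$ to track $0$.
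\end{lemma}

\section{Hard Regexes of Every Depth}
\label{sec:hard}

Fix $d\geq2$, let $r=2^{d-1}$, and consider a graph with $\nu$ vertices and no self-loops. By Behrend's construction~\cite{Behrend}, we can name the vertices, in time $\nu^{1+o(1)}$, by distinct integers in $[0,C]$, where $C=\nu^{1+o(1)}$, so that
\begin{equation}
\label{eq:behrend}
g_1+g_2=2g_3\ \text{ implies }\ g_1=g_2=g_3\qquad\text{for all vertices }g_1,g_2,g_3 .
\end{equation}
Let $B$ be the least power of two above $2C$, and let $W=B^r$. We view a track as a tuple of $r$ digits in base $B$, the most significant first, and we identify tuples with the numbers they denote. For tuples $x$ and $y$, we write $x\sim y$ if all their digits are vertices and every digit of $x$ is adjacent to every digit of $y$.

\paragraph{Intuition for the construction.}
We want to replace a tuple $x$ by any tuple $y$ with $x\sim y$. A route can do so if both tuples fit on a track together, that is, if they have $r/2$ digits each. For longer tuples, a loop moves some digits into its counter, runs a program of smaller depth on the other digits, and then guesses the removed digits again. The required total cost forces the guess to be right. Each level of nesting halves the number of spare digits that this needs.

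\begin{lemma}
\label{lem:gadget}
For $1\leq j\leq d-1$ and $q=r/2^j$, there is a program $G_j$ of depth $j$ that relates exactly the tracks $(x,0^q)$ and $(y,0^q)$ with $x\sim y$, where $x$ and $y$ have $r-q$ digits. Its shape and its number of sparse relations depend only on $j$.
\end{lemma}
\begin{proof}
The route $G_1$ first moves from $(x,0^q)$ to any $(x,y)$ with $x\sim y$, and then from $(x,y)$ to $(y,0^q)$. Both relations are sparse.

To construct $G_{j+1}$, let $q=r/2^{j+1}$ and $D=B^{2q}$. Write $x=(x_1,x_2)$ and $y=(y_1,y_2)$, where $x_1,y_1$ have $r-2q$ digits and $x_2,y_2$ have $q$ digits. Put $G_{j+1}=\langle P_0,D,P_1,D,P_2\rangle_{D-1}$, where
\begin{align*}
P_0&:\ (x_1,x_2,0^q)\to(x_1,x_2,y_2)\quad\text{if }(x_1,x_2)\sim y_2,\\
P_1&:\ (x_1,D-1)\to(x_1,0^{2q}),\quad\text{followed by }G_j,\\
P_2&:\ (y_1,x_2',y_2')\to(y_1,y_2',0^q)\quad\text{if }x_2'\sim y_1 .
\end{align*}
The displayed relations are partial functions or their inverses.

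Let $f$ be the number $(x_2,y_2)$. For $P_1$ to apply, the first tick must raise the last $2q$ digits from $f$ to $D-1$, at cost $D-1-f$. By induction, $P_1$ then leads exactly to the tracks $(y_1,0^{2q})$ with $x_1\sim y_1$. The second tick raises the last $2q$ digits to some $f'=(x_2',y_2')$, at cost $f'$. The total is $D-1$ if and only if $f'=f$. The loop thus reaches $(y_1,y_2,0^q)$ exactly when $(x_1,x_2)\sim y_2$, $x_1\sim y_1$, and $x_2\sim y_1$. Together, these conditions say that $x\sim y$.
\qed
\end{proof}

\paragraph{The outermost counter.}
The program $G_{d-1}$ moves between tuples of $r-1$ vertices and leaves one digit spare. The outermost counter serves two purposes. Its high digits check that three such moves return to the first tuple. Its lowest digit checks that three guesses of one further vertex agree. Call a tuple a \emph{clique} if its digits are pairwise adjacent vertices, and define
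\[
Q=\langle Q_0,W,Q_1,B,Q_2,B,Q_3,W,Q_4\rangle_{W-1+2C},
\]
where $Q_0$ is the single pair $0\to0$, $Q_4$ is the single pair $W-1\to0$, and
\begin{align*}
Q_1,Q_2&:\ (x,g)\to(x,0)\ \text{ if $x$ is a clique and $x\sim g$,\ \ followed by }G_{d-1},\\
Q_3&:\ (x,2C-2g)\to(x,0)\ \text{ if $x$ is a clique and $x\sim g$,\ \ followed by }G_{d-1}.
\end{align*}
The program $Q$ has depth $d$. Its shape and its number of sparse relations depend only on $d$.

\begin{lemma}
\label{lem:clique}
$Q$ relates $0$ to $0$ if and only if the graph has a clique with $3r-2$ vertices.
\end{lemma}
\begin{proof}
Ignoring the total cost for a moment, the executions of $Q$ are exactly the sequences
\[
0\Rightarrow(x,g_1)\to(y,0)\Rightarrow(y,g_2)\to(z,0)\Rightarrow(z,2C-2g_3)\to(x',0)\Rightarrow W-1\to0,
\]
where $\Rightarrow$ marks the ticks, $x,y,z$ are cliques, $x\sim y\sim z\sim x'$, and $x\sim g_1$, $y\sim g_2$, $z\sim g_3$. The ticks cost
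\[
(Bx+g_1)+g_2+(2C-2g_3)+(W-1-Bx') .
\]
This equals $W-1+2C$ if and only if $B(x-x')=2g_3-g_1-g_2$. The right-hand side has absolute value at most $2C<B$, so equality holds exactly when both sides vanish. By (\ref{eq:behrend}), this means that $x=x'$ and $g_1=g_2=g_3$. Executions with the required cost thus correspond to choices of $x,y,z,g_1$ whose $3(r-1)+1$ digits are pairwise adjacent vertices.
\qed
\end{proof}

\begin{example}
For $d=2$, a track holds two vertices and $Q$ detects $4$-cliques. For $d=3$, a track holds four vertices, $G_1$ moves between pairs, $G_2$ moves between triples, and $Q$ detects $10$-cliques. The resulting exponents are $4/2$ and $10/4$.
\end{example}

\begin{theorem}
\label{thm:lower}
Let $d\geq2$, $r=2^{d-1}$, and $k=3r-2$. There is a scheme $R_d$ of depth at most $d$ such that detecting a $k$-clique in a graph with $\nu$ vertices reduces, in deterministic time $\nu^{r+o(1)}$, to matching one instance of $R_d$ against one text of length $\nu^{r+o(1)}$.
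\end{theorem}
\begin{proof}
Each sparse relation of $Q$ can be listed in time $O(W)$ from the adjacency matrix, and $W=\nu^{r+o(1)}$. Apply Lemmas~\ref{lem:programs} and~\ref{lem:clique}.
\qed
\end{proof}

The alphabet of $R_d$ is fixed. It can be made binary by applying a fixed-length code to the letters of both the scheme and the text.

\begin{corollary}
\label{cor:tight}
Let $d\geq2$ and $\varepsilon>0$. Under the combinatorial $k$-Clique Hypothesis, no combinatorial algorithm matches the instances of $R_d$ in time $O(n^{3-2^{2-d}-\varepsilon})$, so the exponent of Theorem~\ref{thm:upper} for $\mu=3$ is optimal. Under the $k$-Clique Hypothesis, no algorithm matches them in time $O(n^{(3-2^{2-d})\omega/3-\varepsilon})$.
\end{corollary}
\begin{proof}
A matcher with time $O(n^c)$, $c\geq1$, detects $k$-cliques in time $\nu^{cr+o(1)}$. The reduction is combinatorial, and $k/r=3-2^{2-d}$.
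\qed
\end{proof}

For $d=2$, the second bound is at least $n^{4/3-o(1)}$ whatever the value of $\omega$, which already excludes fast matching. The next reduction raises it to match Theorem~\ref{thm:upper}.

\begin{theorem}
\label{thm:cycle}
There is a scheme of depth two with the following property. If its instances can be matched in time $O(n^c)$, $c\geq1$, then for every fixed $k$, directed $k$-cycles in graphs with $M$ edges can be detected in randomized time $\tO(M^c)$. Hence $c\geq2$ under the $k$-Cycle Hypothesis.
\end{theorem}
\begin{proof}
Remove isolated vertices and identify the others with tracks, where $2M\leq W<4M$. As in colour coding~\cite{AYZ}, colour the vertices randomly by residues modulo $k$, and let $\rho_i$ consist of the edges from colour $i-1$ to colour $i$. Let $P$ be the route $\rho_1,\ldots,\rho_k$, and consider the loop $\langle Q_0,W,P,W,Q_4\rangle_{W-1}$. Its shape does not depend on $k$. If $P$ leads from $v$ to $v'$, the ticks cost $v+(W-1-v')$. The loop therefore relates $0$ to $0$ exactly when $P$ leads from some vertex back to itself. Such a walk is a simple $k$-cycle, and a given $k$-cycle yields such a walk with probability at least $k^{-k}$. Apply Lemma~\ref{lem:programs} to a constant number of colourings.
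\qed
\end{proof}

\paragraph{Matching by unions.}
A \emph{monotone matcher} for a regex $R$ and a length $n$ is a circuit of binary AND and OR gates with an input $p_{i,a}$ for every $1\leq i\leq n$ and every letter $a$. It outputs $1$ if and only if some $w\in L(R)$ of length $n$ has $p_{i,w_i}=1$ for all $i$. Simulating the unfolded automaton gives such a circuit, and so does dynamic programming with the schoolbook product. Our algorithm does not, because it multiplies polynomials by Fourier transforms. For monotone matchers no hypothesis is needed, as we show in Appendix~\ref{app:monotone}.

\begin{corollary}
\label{cor:monotone}
For every $d\geq2$ and infinitely many $n$, some instance of $R_d$ requires monotone matchers of size $n^{3-2^{2-d}-o(1)}$.
\end{corollary}

\section{Conclusions}

Under the combinatorial $k$-Clique Hypothesis, the optimal exponent for combinatorial matching of counting of depth $d$ is $3-2^{2-d}$. Under the general hypothesis, fast matching does not extend to nested counting. This holds even close to the class of~\cite{HSTV}: all counters of $R_2$ except the single outer one are letter-marked, meaning that every word of the counted expression contains exactly one letter from a fixed set of markers.

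Several questions remain. For unrestricted algorithms and $d\geq3$, our upper and lower exponents differ if $\omega>2$. We have not removed the randomness or the logarithmic factors, and we have not implemented the algorithm. Finally, our hard regexes do not settle the case in which the counters at all levels are synchronizing in the sense of~\cite{HSTV}.

\appendix

\section{Proof of Lemma~\ref{lem:skeleton}}
\label{app:skeleton}

The \emph{atoms} of a regex $E$ are its maximal counted sub-expressions and its letters outside them. Treat each atom $A$ as a fresh letter that stands for the nonempty words of $L(A)$, and replace it by $(A|\epsilon)$ if $\epsilon\in L(A)$. Glushkov's construction~\cite{Glushkov} gives, in time $O(m^3)$, an automaton without $\epsilon$-transitions. It has an initial state $q_0$ with no incoming transitions, and one state $q$ for each atom $A_q$. All transitions into $q$ read $A_q$.

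Let $Y_q$ be the $b\times(n+1)$ matrix that records, for each row of $X$, the positions at which state $q$ can be reached. Then $Y_{q_0}=X$, and for $q\neq q_0$,
\[
Y_q=Z_qN_{A_q},\qquad Z_q=\bigvee_{p\to q}Y_p .
\]
The result $XN_E$ is the union of the $Y_q$ over the final states $q\neq q_0$. Since every $N_{A_q}$ is strictly upper triangular, column $j$ of $Y_q$ depends only on the columns of $Z_q$ before $j$.

We initialize $Y_q=0$ for $q\neq q_0$ and process intervals of positions recursively, starting with all positions. When the recursion enters an interval, the columns of $Y_q$ in it contain the contributions of all columns of $Z_q$ before it. If the interval is $\{j\}$, column $j$ of every $Y_q$ is therefore final, and we compute column $j$ of every $Z_q$ in time $O(m^2b)$. Otherwise, we do the following.
\begin{enumerate}
\item Process the left half.
\item For each $q\neq q_0$, take the columns of $Z_q$ in the left half and pad them with zeros in the right half. Propagate this matrix through $A_q$ on the factor of the text spanned by the interval. Add the resulting columns in the right half to $Y_q$.
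\item Process the right half.
\end{enumerate}
Step 2 establishes the invariant for Step 3, since $N_{A_q}[i,j]$ depends only on $w[i,j]$.

Propagation through a letter takes linear time, and the sizes of the atoms sum to at most $m$. On an interval of length $L$, Step 2 thus takes time $\tO(m^3(L^{e_d}+bL^{e_d-u_d}))$. Both exponents are at least one by (\ref{eq:exponents}), so each of the $O(\log n)$ levels of the recursion takes time $T_d$ in total.
\qed

\section{Proof of Lemma~\ref{lem:flat}}
\label{app:flat}

Let $S$ be free of counting, and let $1\leq l\leq h\leq n$. It suffices to compute $xN_S^{[l,h]}$ for one row $x$ in time $\tO(m^3n)$.

Take the Glushkov automaton of $S$, with initial state $q_0$. For $1\leq t\leq n$, define a matrix $A_t$ indexed by its states. For $q\neq q_0$, the entry $A_t[p,q]$ is $1$ if $w_t$ leads from $p$ to $q$. The entry $A_t[p,q_0]$ is $z$ if $w_t$ leads from $p$ to a final state. All other entries are zero. Each return to $q_0$ completes one nonempty word of $L(S)$. Hence the coefficient of $z^k$ in $(A_{i+1}\cdots A_j)[q_0,q_0]$ is $N_S^k[i,j]$.

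Let $\alpha$ be the unit row vector of $q_0$, and let $g=1\vee z\vee\cdots\vee z^{h-l}$. Define
\[
P_{i,j}=A_{i+1}\cdots A_j,\qquad V_{i,j}=\bigvee_{i\leq t<j}x_t\,\alpha\,P_{t,j},\qquad F_j=g\,V_{0,j}.
\]
Entry $j$ of $xN_S^{[l,h]}$ is the coefficient of $z^h$ in the $q_0$-entry of $F_j$. Both $P_{i,j}$ and $V_{i,j}$ have degree at most $j-i$, and for $i\leq t\leq j$,
\[
P_{i,j}=P_{i,t}P_{t,j},\qquad V_{i,j}=V_{i,t}P_{t,j}\vee V_{t,j},\qquad F_t=F_iP_{i,t}\vee g\,V_{i,t}.
\]

Build a balanced binary tree of intervals $(i,j]$ with root $(0,n]$. Using the first two identities, compute $P_{i,j}$ and $V_{i,j}$ at all nodes, bottom-up. Then proceed top-down, passing to each node $(i,j]$ the coefficients of $F_i$ with indices in $[h-(j-i),h]$. Coefficients with negative indices are zero. The root receives zeros, since $F_0=0$.

Let a node $(i,j]$ have children $(i,t]$ and $(t,j]$. The left child receives a part of what its parent received. The right child needs the coefficients of $F_t$ with indices in $[h-(j-t),h]$. By the third identity and the degree bound, they depend only on the coefficients of $F_i$ and $g$ with indices in $[h-(j-i),h]$. We obtain them with two products of degree $O(j-i)$. In the same way, a leaf $(j-1,j]$ computes the coefficient of $z^h$ in $F_j$.

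A node $(i,j]$ takes time $\tO(m^3(j-i))$, so the total is $\tO(m^3n)$.
\qed

\section{Proof of Lemma~\ref{lem:programs}}
\label{app:programs}

\paragraph{Sparse relations.}
Every permutation $\pi$ of the tracks is a composition of $\log_2W$ splits. To see this, put a token labelled $\pi(u)$ on each track $u$, and sort the tokens stably by each bit of the label, starting with the least significant one. Every bit is $1$ for exactly half of the tokens, so every pass is a split. At the end, each token is on the track given by its label. A partial injection is obtained by first applying a slide that permits no steps and exits only on its domain, and then a permutation that extends it.

Now let $\rho$ be sparse. Place its pairs on the tracks $0,\ldots,|\rho|-1$ in two ways, sorted by source and sorted by target. Then $\rho$ is the composition of the following five relations.
\begin{enumerate}
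\item A partial injection sends each source to its first pair in the first order.
\item A slide steps between consecutive pairs with the same source, and exits at any pair.
\item A partial injection moves each pair to its track in the second order.
\item A slide steps between consecutive pairs with the same target, and exits only at the last of them.
\item A partial injection sends this last pair to its target.
\end{enumerate}
These use $O(\log W)$ blocks and can be constructed in time $\tO(W)$. The bounds on the length of $w_P$ and on the time to construct it follow. The claims about the scheme and its depth are immediate from the definition of $E_P$.

\paragraph{Correctness.}
Let an occurrence of a sub-program $P'$ occupy the blocks $t,\ldots,t'-1$ of $w=w_P$. We show by induction that, for all positions $i,j$ of $w$,
\[
w[i,j]\in L(E_{P'})\iff i=\langle t,u\rangle\text{ and }j=\langle t',v\rangle\text{ for some }u,v\text{ related by }P' .
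\]

If $P'$ is a route, a match starts with its private letter $\mathsf{in}$, hence in block $t$. It then reaches the next block on the same track. In the first block of a slide or a split, only the corresponding alternative of the star can read the next letter. That alternative applies the slide or split and ends in the block that follows it. The star can be left only in the block $\mathsf{out}^W$, from which the match proceeds to block $t'$ on the same track. This proves the claim for routes, and for sequences it follows directly by induction.

If $P'$ is a loop, a match of $E_{P_0}$ ends in the block of the first tick. By induction, a match of $E_{P_a}$ can start only in the first block of $P_a$. In the block of the $a$-th tick, only $\step_a$ and $\exit_a$ apply. To reach the first block of $P_s$, the counter must therefore traverse all the ticks and all of $P_1,\ldots,P_{s-1}$ in order, and it cannot iterate further from there. It spends one iteration on each unit of cost, one on each of the $s$ exits, and one on each of the $s-1$ programs. It thus makes $c+2s-1$ iterations exactly when the ticks cost $c$.

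Finally, take $P'=P$. The beginning of $w_P$ is $\langle t,0\rangle$ and its end is $\langle t',0\rangle$. Hence $w_P\in L(E_P)$ if and only if $P$ relates $0$ to $0$.
\qed

\section{Proof of Corollary~\ref{cor:monotone}}
\label{app:monotone}

Every relation in $Q$ that depends on the edges of the graph can be written as a sparse relation independent of the edges, preceded or followed by a \emph{test}. A test is a subset of the identity, and the presence of each pair $(u,u)$ in it is either constant or a conjunction of $O(1)$ edges. Encode each test directly as one slide over the letters $a_{00}$ and $a_{01}$. The scheme remains $R_d$. The length $n=\nu^{r+o(1)}$, the counter bounds, and all other blocks now depend only on $\nu$.

Feed this text to a monotone matcher. In the block of a test, allow $a_{00}$ everywhere, and allow $a_{01}$ at track $u$ when $(u,u)$ belongs to the test. Elsewhere, allow only the letter of the text. Choosing $a_{01}$ instead of $a_{00}$ can only enlarge the relation of the program. By Lemmas~\ref{lem:programs} and~\ref{lem:clique}, the matcher thus outputs $1$ exactly when the graph has a $k$-clique, where $k=3r-2$.

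With $O(W)$ additional AND gates, we obtain a monotone circuit for $k$-clique. For fixed $k$, Alon and Boppana~\cite{AB} show that such a circuit has size $\Omega(\nu^k/(\log\nu)^k)$. Since $W=\nu^{r+o(1)}$ and $r<k$, the matcher has size at least $n^{k/r-o(1)}=n^{3-2^{2-d}-o(1)}$.
\qed

\end{document}
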